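# Two parabolas and the dispersive estimate for the Klein–Gordon equation on $\mathbb Z^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovyk and Goldberg proved that, for every positive mass and every pair of positive couplings, the Klein–Gordon propagator on $\mathbb Z^2$ decays like $|t|^{-3/4}$, $|t|^{-5/6}$, $|t|^{-1}$ or faster than any power, according to the velocity $x/t$. We give a short proof for all parameters at once. In the variables $\cos k_j$, the critical point equations describe two parabolas. Eliminating one variable gives a quartic with no cubic term, and this rules out every singularity worse than a cusp. The rest is integration by parts, one-variable stationary phase and van der Corput's lemma.

## 1. The theorem

Fix $\omega,\lambda_1,\lambda_2>0$ and put $M=\omega^2+2\lambda_1+2\lambda_2$. On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ let
$$
\gamma(k)=(M-2\lambda_1\cos k_1-2\lambda_2\cos k_2)^{1/2}\ \ge\ \omega .
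$$
For $\eta\in C^\infty(\mathbb T^2)$, $x\in\mathbb Z^2$ and $t\in\mathbb R$, let
$$
I(t,x,\eta)=\frac1{(2\pi)^2}\int_{\mathbb T^2}e^{i(k\cdot x-t\gamma(k))}\eta(k)\,dk .
$$
The choices $\eta=\gamma^{-1},1,\gamma$ give the propagators of the discrete Klein–Gordon equation with mass $\omega$ and couplings $\lambda_1,\lambda_2$.

The Hessian $D^2\gamma$ is never the zero matrix (Lemma 1(a)). Where it is singular, let $\xi$ span its kernel, and write $\partial_\xi=\xi\cdot\nabla$ with $\xi$ held constant. Following [BG], set
$$
\begin{aligned}
K_1&=\{\det D^2\gamma\neq0\}, & V_1&=\nabla\gamma(K_1)\setminus(V_2\cup V_3),\\
K_2&=\{\det D^2\gamma=0,\ \partial_\xi^3\gamma\neq0\}, & V_2&=\nabla\gamma(K_2)\setminus V_3,\\
K_3&=\{\det D^2\gamma=0,\ \partial_\xi^3\gamma=0\}, & V_3&=\nabla\gamma(K_3).
\end{aligned}
$$
Then $V=V_1\cup V_2\cup V_3=\nabla\gamma(\mathbb T^2)$ is the section of the light cone at $t=1$.

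**Theorem** (Borovyk–Goldberg [BG, Theorem 2.4]). *Let $\eta\in C^\infty(\mathbb T^2)$, $\delta>0$ and $N\ge1$. There are constants $C_3(\eta)$, $C_2(\eta,\delta)$, $C_1(\eta,\delta)$ and $C_0(\eta,\delta,N)$ such that, for all $t\ne0$ and $x\in\mathbb Z^2$,*
$$
\begin{array}{rll}
\text{(i)} & |I(t,x,\eta)|\le C_3|t|^{-3/4}, &\\
\text{(ii)} & |I(t,x,\eta)|\le C_2|t|^{-5/6} &\text{if }\operatorname{dist}(x/t,V_3)>\delta,\\
\text{(iii)} & |I(t,x,\eta)|\le C_1|t|^{-1} &\text{if }\operatorname{dist}(x/t,V_2\cup V_3)>\delta,\\
\text{(iv)} & |I(t,x,\eta)|\le C_0|t|^{-N} &\text{if }\operatorname{dist}(x/t,V)>\delta .
\end{array}
$$

In the preprint of [BG], the hypothesis of (iv) is printed as $\operatorname{dist}(x,tV)>\delta$, whereas the other three cases have $t\delta$. This is a misprint: without the factor $t$ the statement is false, as we show in §4.1.

### Previous proofs

Schultz [Sch] found the folds and cusps in the massless isotropic case.

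The only proof we know for all $\omega,\lambda_1,\lambda_2>0$ is that of [BG]. It has three stages:

1. It analyses two algebraic curves, of degrees 3 and 6, and counts their intersections in order to locate $K_3$.
2. It checks that a fourth-order discriminant is nonzero on $K_3$, separately for $\lambda_1=\lambda_2$ and $\lambda_1\ne\lambda_2$.
3. It applies Varchenko's theory of Newton polyhedra and adapted coordinates [V] and the stability theorem of Ikromov and Müller [IM].

Cuenin and Ikromov [CI] gave a shorter proof of (i) for $\omega=\lambda_1=\lambda_2=1$, and also treated dimensions 3 and 4. They remove the square root from the phase, classify the singularities case by case, and apply Duistermaat's uniform estimates [D]. Their planar argument uses a factorization that depends on $\lambda_1=\lambda_2$.

Higher dimensions are treated by Bi, Cheng and Hua [BCH] and by You and Zhan [YZ]. The elementary Bessel-function method of [YZ] is sharp for $d\ge4$, but its estimates give only $|t|^{-1/2}$ for $d=2$.

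### What is new

The new ingredient is Lemma 1(b), which bounds the degeneracy of the phase everywhere by reading off three coefficients of one quartic. We do not locate any degenerate point, compute any third or fourth derivative explicitly, or distinguish between values of the parameters. No Newton polyhedra, classification of singularities or stability theorems are used.

The complete proof is §§2–3. Squaring to remove the radical is in the spirit of [CI], and §3 follows the standard reduction for a phase whose Hessian has corank at most one. Section 4 is not needed for the theorem. It proves sharpness and gives short proofs that $V$ is convex and that $V_3$ consists of four interior points.

## 2. Two parabolas

Differentiating $\gamma^2$ once and twice gives
$$
\gamma\,\partial_j\gamma=\lambda_j\sin k_j,\qquad
\gamma\,D^2\gamma=\operatorname{diag}(\lambda_1\cos k_1,\lambda_2\cos k_2)-\nabla\gamma\,\nabla\gamma^{T}. \tag{1}
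$$

**Lemma 1.**

(a) *$D^2\gamma$ is never the zero matrix.*

(b) *There is no smooth curve $k(s)$ with $k'(0)\ne0$ along which $\nabla\gamma(k(s))=v+O(s^4)$ for a constant vector $v$.*

*Proof.* (a) We argue as in [BG, Proposition 5.1]. If the off-diagonal entry in (1) vanishes, then $\partial_j\gamma=\sin k_j=0$ for some $j$. The $j$th diagonal entry is then $\pm\lambda_j\neq0$.

(b) Suppose there is such a curve. After exchanging the indices if necessary, $k_1'(0)\ne0$. Write $\equiv$ for equality along the curve up to $O(s^4)$. By (1),
$$
\lambda_j\sin k_j\equiv v_j\gamma\qquad(j=1,2). \tag{2}
$$
Since $\sin k_1(s)$ has at most a simple zero at $s=0$, we have $v_1\neq0$. Squaring (2) gives
$$
\lambda_j^2-\lambda_j^2\cos^2k_j\equiv v_j^2\,(M-2\lambda_1\cos k_1-2\lambda_2\cos k_2).
$$
Complete the squares by setting $X=\lambda_1\cos k_1-v_1^2$ and $Y=\lambda_2\cos k_2-v_2^2$. We obtain two parabolas,
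$$
X^2\equiv 2v_1^2\,Y+A,\qquad Y^2\equiv 2v_2^2\,X+B, \tag{3}
$$
where $A$ and $B$ are constants. Eliminating $Y$ gives $Q(X)\equiv0$, where
$$
Q(z)=(z^2-A)^2-4v_1^4\,(2v_2^2\,z+B).
$$
Now $X'(0)=-v_1\gamma(k(0))\,k_1'(0)\ne0$. Hence $X(0)$ is a fourfold root of $Q$, that is, $Q(z)=(z-X(0))^4$.

But $Q$ has no cubic term, so $X(0)=0$ and $Q(z)=z^4$. The quadratic and linear coefficients give $A=0$ and $v_2=0$. The first equation of (3) then gives $Y(0)=0$, so $\cos k_2(0)=0$. On the other hand, (2) gives $\sin k_2(0)=0$. This is impossible. ∎

## 3. Proof of the theorem

For $v\in\mathbb R^2$ and $a\in C_c^\infty(\mathbb R^2)$ put
$$
J(t,v,a)=\int_{\mathbb R^2}e^{it(v\cdot k-\gamma(k))}a(k)\,dk .
$$
The bounds below are trivial for $0<|t|\le1$, and $J(-t,v,a)=\overline{J(t,v,\bar a)}$. So we assume $t\ge1$. We use three textbook facts.

**(A) Nonstationary phase.** If $|v-\nabla\gamma|\ge\varepsilon>0$ on $\operatorname{supp}a$, then $|J(t,v,a)|\le C(a,\varepsilon,N)\,t^{-N}$ for every $N$. This follows by integrating by parts along the field $(v-\nabla\gamma)/|v-\nabla\gamma|^2$, which is bounded with all its derivatives uniformly in such $v$.

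**(B) Stationary phase in one variable, with parameters** [H, Theorems 7.7.5–7.7.6]. Let $f(r,y)$ be smooth and real, with $r\in\mathbb R$, and suppose $f_r=0\ne f_{rr}$ at $(0,y_0)$. Let $r=\rho(y)$ be the local solution of $f_r=0$. If $a(r,y)$ is smooth and vanishes unless $|r|$ is sufficiently small, then, uniformly for $y$ near $y_0$,
$$
\int e^{itf(r,y)}a(r,y)\,dr=t^{-1/2}e^{itf(\rho(y),y)}\,b(y)+O(t^{-3/2}).
$$
Here $b(y)=\sqrt{2\pi}\,e^{\pm i\pi/4}\big(a\,|f_{rr}|^{-1/2}\big)(\rho(y),y)$, with the sign of $f_{rr}$. The neighbourhoods depend only on $f$. The error depends on $a$ only through bounds for finitely many derivatives.

**(C) Van der Corput's lemma** [St, Ch. VIII, §1.2]. Let $n\ge2$, and let $\psi$ be smooth and real with $|\psi^{(n)}|\ge c>0$ on an open interval $L$. Then for $b\in C_c^1(L)$,
$$
\Big|\int e^{it\psi}\,b\Big|\le C_n\,(ct)^{-1/n}\,\|b'\|_{L^1}.
$$

**Lemma 2.** *Every $k^*\in K_m$ $(m=1,2,3)$ has a neighbourhood $U$ such that, for each $a\in C_c^\infty(U)$,*
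$$
\sup_{v\in\mathbb R^2}|J(t,v,a)|\le C(a)\,t^{-\frac12-\frac1{m+1}} .
$$

The three decay exponents are $1$, $5/6$ and $3/4$.

*Proof.* By Lemma 1(a) there are orthonormal coordinates $(r,s)$ centred at $k^*$ with $\gamma_{rr}(0,0)\ne0$. Moving the origin multiplies $J$ by a unimodular factor, which we ignore. Write $v=(p,q)$ in the same frame, and put $p_0=\gamma_r(0,0)$. For $(s,p)$ near $(0,p_0)$, the implicit function theorem gives smooth functions $\rho$ and $g$ with
$$
\gamma_r(\rho(s,p),s)=p,\qquad \rho(0,p_0)=0,\qquad g(s,p)=\gamma_s(\rho(s,p),s).
$$

*Step 1: at $(0,p_0)$, the first nonzero term of the sequence $g_s,g_{ss},g_{sss}$ is the $m$th.*

Along the curve $k(s)=(\rho(s,p_0),s)$ we have $\nabla\gamma(k(s))=(p_0,g(s,p_0))$. Let $H=D^2\gamma(k^*)$ and $\xi=k'(0)$; the second component of $\xi$ is $1$. Differentiating once and twice at $s=0$ gives
$$
H\xi=(0,g_s),\qquad \nabla\partial_\xi^2\gamma(k^*)+Hk''(0)=(0,g_{ss}).
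$$
The first row of $H$ is nonzero and orthogonal to $\xi$. So $H$ is singular exactly when $H\xi=0$, that is, when $g_s=0$. In that case, the scalar product of the second identity with $\xi$ gives $g_{ss}=\partial_\xi^3\gamma(k^*)$.

This proves the claim for $m=1,2$. For $m=3$ it shows that $g_s=g_{ss}=0$, and then $g_{sss}\ne0$ by Lemma 1(b).

*Step 2: the estimate.*

Choose $\varepsilon,c>0$ so that $|\partial_s^mg|\ge c$ for $|s|,|p-p_0|\le\varepsilon$. Take $\varepsilon$ small enough that, for these values of $y=(s,p)$, (B) applies to $f=pr-\gamma(r,s)$ and amplitudes supported in $|r|<\varepsilon$. Let
$$
U=\{\,|r|<\varepsilon,\ |s|<\varepsilon,\ |\gamma_r-p_0|<\varepsilon/2\,\}.
$$

If $|p-p_0|>\varepsilon$, then (A) gives the bound. If $|p-p_0|\le\varepsilon$, then (B) gives
$$
J(t,v,a)=t^{-1/2}\int_{-\varepsilon}^{\varepsilon}e^{it\psi(s)}\,b(s,p)\,ds+O(t^{-3/2}),
\qquad \psi=p\rho+qs-\gamma(\rho,s). \tag{4}
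$$
The error is uniform in $p$ and $q$, and $b(\cdot,p)\in C_c^1(-\varepsilon,\varepsilon)$ has uniformly bounded derivative. Since $\gamma_r(\rho,s)=p$, we have
$$
\psi'(s)=q-g(s,p).
$$
Hence $|\psi^{(m+1)}|\ge c$, whatever $q$ is. Apply (C) with $n=m+1$. ∎

**Proof of the theorem.** In cases (i)–(iv) respectively, let
$$
(S,\sigma)=(\emptyset,\tfrac34),\quad (V_3,\tfrac56),\quad (V_2\cup V_3,1),\quad (V,N).
$$
Consider the velocities $v$ with $\operatorname{dist}(v,S)>\delta$; in case (i) this means all $v$. We claim that every $k^*$ has a neighbourhood $U$ such that $J(t,v,a)=O(|t|^{-\sigma})$ for each $a\in C_c^\infty(U)$, uniformly in these $v$.

- If $\nabla\gamma(k^*)\in S$, choose $U$ on which $|\nabla\gamma-\nabla\gamma(k^*)|<\delta/2$, and use (A).
- If $\nabla\gamma(k^*)\notin S$, then by the definition of $S$ we have $k^*\in K_m$ with $\frac12+\frac1{m+1}\ge\sigma$. Use Lemma 2.

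We may take each $U$ to be a small disc. Cover $\mathbb T^2$ by finitely many of them, and split $\eta$ by a subordinate partition of unity. Since $x\in\mathbb Z^2$, the integrand of $I$ is periodic. So $(2\pi)^2I(t,x,\eta)$ is a finite sum of integrals $J(t,x/t,a)$, each of which is $O(|t|^{-\sigma})$.

In case (i) only the second alternative occurs, so $C_3$ does not depend on $\delta$. ∎

## 4. Complements

Nothing in this section was used above. The exponential bounds and the description of the fold curves in [BG] are separate statements, which we do not revisit.

### 4.1. Sharpness and the misprint

**Proposition 3.** *Let $k^*\in K_m$, $v=\nabla\gamma(k^*)$ and $R>0$. Let $\eta$ be supported sufficiently near $k^*$, with $\eta(k^*)\neq0$. Then there is $c>0$ such that*
$$
|I(t,x,\eta)|\ge c\,t^{-\frac12-\frac1{m+1}}
$$
*for all large $t$ and all $x\in\mathbb Z^2$ with $|x-tv|\le R$.*

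*Proof.* We have $(2\pi)^2I=J(t,v,a)$ with $a=e^{i(x-tv)\cdot k}\eta$ near $k^*$. These amplitudes form a bounded family in $C^\infty$, so (4) holds uniformly. Moreover, $|b(0,p_0)|$ is a fixed positive number.

By Step 1, $\psi'$ has a zero of order exactly $m$ at $0$. For such a phase and an amplitude supported near $0$, the one-variable expansion [St, Ch. VIII, §1.3] reads
$$
\int e^{it\psi}\,b\,ds=\kappa\,e^{it\psi(0)}\,b(0,p_0)\,t^{-\frac1{m+1}}+O\big(t^{-\frac2{m+1}}\big).
$$
Here $\kappa\ne0$ depends only on $\psi$, and the error is controlled by finitely many derivatives of $b$. Insert this in (4). ∎

Now let $k^*$ maximize $\partial_1\gamma$. The first row of $D^2\gamma(k^*)$ vanishes, so $m\ge2$. Also $tV$ lies in the half-plane $\{y_1\le tv_1\}$. Choose $x\in\mathbb Z^2$ with $\delta<x_1-tv_1\le\delta+1$ and $|x_2-tv_2|\le1$. Then $\operatorname{dist}(x,tV)>\delta$, yet $|I(t,x,\eta)|\ge ct^{-5/6}$ for large $t$ and $\eta$ as above. So the hypothesis of (iv) cannot be replaced by $\operatorname{dist}(x,tV)>\delta$.

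### 4.2. The four cusps and the light cone

The next two facts are due to [BG], as is the idea of counting zeros by their direction of crossing. Write $c_j=\cos k_j$.

**Proposition 4.** *Each of $K_3$ and $V_3$ consists of four points, related by reflection in the axes. On $K_3$ we have $c_1=c_2=0$ if $\lambda_1=\lambda_2$, and $c_1c_2<0$ otherwise.*

*Proof.* For $\xi\in\ker D^2\gamma$, differentiating $\gamma^2$ three times gives
$$
\gamma\,\partial_\xi^3\gamma=-\sum_j\lambda_j\xi_j^3\sin k_j .
$$
By (1), $D^2\gamma$ is invertible if exactly one $c_j$ vanishes. If both vanish, its kernel is spanned by $\xi=(\lambda_2\sin k_2,-\lambda_1\sin k_1)$. Then $\gamma\,\partial_\xi^3\gamma=\pm\lambda_1\lambda_2(\lambda_1^2-\lambda_2^2)$, so these four points lie in $K_3$ exactly when $\lambda_1=\lambda_2$.

Now let $c_1c_2\ne0$. Put $\theta_j=\lambda_j\sin^2k_j/c_j$ and $h(c)=(1-c^2)^2/c^3$. By (1), $D^2\gamma$ is singular exactly when $\theta_1+\theta_2=\gamma^2$, that is,
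$$
\lambda_1(c_1+c_1^{-1})+\lambda_2(c_2+c_2^{-1})=M. \tag{5}
$$
Its kernel is then spanned by $\xi=(\tan k_1,\tan k_2)$. So a solution of (5) lies in $K_3$ exactly when
$$
G:=\theta_1\tan^2k_1+\theta_2\tan^2k_2=\lambda_1h(c_1)+\lambda_2h(c_2)=0 .
$$

At such a point $\theta_1+\theta_2>0$, so $\theta_1$ and $\theta_2$ are nonzero and have opposite signs. Say $c_1>0>c_2$. Then $\theta_1>|\theta_2|$, hence $\tan^2k_1<\tan^2k_2$ and $c_1>|c_2|$. Since $h$ is odd, and is positive and decreasing on $(0,1)$, this forces $\lambda_1>\lambda_2$. In particular there are no such points when $\lambda_1=\lambda_2$.

By symmetry, it remains to show that for $\lambda_1>\lambda_2$ the function $G$ has exactly one zero on the arc $c_1>0>c_2$ of (5). Parametrize this arc by $y=\lambda_1(c_1+c_1^{-1})\in[M+2\lambda_2,\infty)$.

- At the left endpoint $c_2=-1$, so $G>0$.
- As $y\to\infty$, we have $G\sim(\lambda_1^{-2}-\lambda_2^{-2})\,y^3<0$.
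- Since $h'(c)=(1-c^{-2})(1+3c^{-2})$, we have $dG/dy=3(c_1^{-2}-c_2^{-2})$. This is negative at every zero of $G$, because $c_1>|c_2|$ there.

So $G$ has exactly one zero. It has $|c_1|,|c_2|<1$, and therefore gives four points $(\pm k_1,\pm k_2)$. By (1), the four points of $K_3$ have distinct images $(\pm v_1,\pm v_2)$ in every case. ∎

**Proposition 5.** *The set $V$ is convex, and $V_3$ lies in its interior.*

*Proof.* On the convex set $E=\{(\tau,v):\tau>0,\ v_j^2\le\lambda_j^2\tau\text{ for }j=1,2\}$ define
$$
F(\tau,v)=1-M\tau+2\sum_j\sqrt{\tau\,(\lambda_j^2\tau-v_j^2)} .
$$
The geometric mean of two nonnegative concave functions is concave, so $F$ is concave. Convexity of $V$ follows once we show that $V$ is the projection of $\{F\ge0\}$ to the $v$-plane.

If $v=\nabla\gamma(k)$ and $\tau=\gamma(k)^{-2}$, then (1) gives $(\tau,v)\in E$ and
$$
F(\tau,v)=2\tau\sum_j\lambda_j(|c_j|-c_j)\ge0. \tag{6}
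$$
Conversely, suppose $F(\tau,v)\ge0$. Since $F\le1-\omega^2\tau$, we can increase $\tau$ until $F=0$. Put $k_j=\arcsin\big(v_j/(\lambda_j\sqrt\tau)\big)$. Then $0=F=1-\tau\gamma(k)^2$, and (1) gives $\nabla\gamma(k)=v$.

Finally, $v$ is interior to $V$ whenever $F>0$ at some interior point $(\tau,v)$ of $E$. Let $k\in K_3$, $v=\nabla\gamma(k)$ and $\tau=\gamma(k)^{-2}$. If $c_1c_2<0$, then $(\tau,v)$ is such a point by (6). If $c_1=c_2=0$, then $(\tau+\varepsilon,v)$ is such a point for small $\varepsilon>0$, because
$$
F(\tau+\varepsilon,v)=2(\lambda_1+\lambda_2)\sqrt{\varepsilon(\tau+\varepsilon)}-M\varepsilon>0 .
$$
By Proposition 4 these are the only two cases. ∎
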